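\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,algorithm,algpseudocode,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A Linear-query Algorithm for the Multilinear Relaxation\\ over Any Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cost of solving the multilinear relaxation of monotone submodular maximization when the function is given by a value oracle. For general constraints, the known algorithms make at least a quadratic number of queries. We show that a $1-1/e-\eps$ approximation can be found with $O(n\eps^{-3}\log^2(1/\eps))$ queries over \emph{every} polytope that has a linear optimization oracle. The dependence on $n$ is optimal. A second algorithm uses $O(\eps^{-2}\log n)$ adaptive rounds on down-closed polytopes, and it runs in nearly-linear time for explicit packing constraints.

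We also answer, in the negative, the question of Ene and Nguyen whether their nearly-linear time algorithm for one knapsack constraint extends to several. With $d\ge2$ knapsack constraints and a small enough constant $\eps$, an integral $1-1/e-\eps$ approximation requires $\Omega(n^{\lfloor d/2\rfloor+1})$ queries. We complement this with an algorithm whose exponent is $O(d)$ and does not depend on $\eps$.
\end{abstract}

\section{Introduction}

Let $V$ be a set of $n$ items. For $f:2^V\to\R_+$, write $f(i\mid S)=f(S\cup\{i\})-f(S)$. The function $f$ is \emph{monotone submodular} if these marginal values are nonnegative and do not increase as $S$ grows. Maximizing such a function under constraints is a common generalization of maximum coverage, welfare maximization, and many selection problems in machine learning. The function is accessed through a value oracle, and the number of queries is the usual measure of efficiency.

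The most general method for these problems uses the multilinear extension $F(x)$, the expected value of a set that contains each item $i$ independently with probability $x_i$. One maximizes $F$ over a polytope $P$ that relaxes the constraints, and then rounds. Continuous Greedy~\cite{CCPV} performs the first step within the optimal factor $1-1/e$ whenever linear functions can be optimized over $P$. Swap rounding and contention resolution~\cite{CVZ10,CVZ14} perform the second step for many constraints, without querying $f$ at all.

The first step is the expensive one. In the standard analysis, each of the $n$ partial derivatives of $F$ is estimated within about $1/n$ of the optimal value, so a single gradient costs $\Omega(n^2)$ queries. Ene and Nguyen~\cite{EN} identified this as a basic bottleneck of the method. They got around it for one knapsack constraint, in time $(1/\eps)^{O(1/\eps^4)}n\log^2n$, by keeping almost all coordinates integral. We remove the bottleneck for all polytopes at once.

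\begin{theorem}\label{thm:main}
Let $f$ be monotone submodular and let $P\subseteq[0,1]^V$ be a polytope given by a linear optimization oracle. There is a randomized algorithm that makes $O(n\eps^{-3}\log^2(1/\eps))$ value queries, runs in time polynomial in $n$ and $1/\eps$, and returns $x\in P$ with
\[ \E[F(x)]\ge(1-1/e-\eps)\max_{y\in P}F(y). \]
\end{theorem}

The dependence on $n$ is optimal even for the simplex (Lemma~\ref{lem:linear}). Combined with the known rounding schemes, the theorem gives linear-query algorithms for matroids, matchings, matroid intersections, sparse packing programs, and other constraints (Corollary~\ref{cor:round}). At the price of logarithmic factors, we can also bound the total running time and the number of \emph{rounds}, that is, batches of simultaneous queries.

\begin{theorem}\label{thm:parallel}
Suppose that $P$ is down-closed and contains all unit vectors. The guarantee of Theorem~\ref{thm:main} can be achieved with $O(\eps^{-2}\log n)$ rounds and $O(n\eps^{-4}\log^3(n/\eps))$ value queries. If $P=\{x\in[0,1]^V:Ax\le\one\}$ for a matrix $A\in[0,1]^{m\times n}$ with $\mathrm{nnz}(A)$ nonzero entries, the total running time is $(n+\mathrm{nnz}(A))\cdot\mathrm{poly}(1/\eps,\log(nm))$.
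\end{theorem}

Throughout, an oracle call or an arithmetic operation takes unit time. Previously, nearly-linear query bounds for the ratio $1-1/e-\eps$ were obtained for one type of constraint at a time. They are known for a cardinality constraint~\cite{BV}, one knapsack constraint~\cite{EN}, and special matroids~\cite{ENm,HLVZ}. For general matroids they are due to Buchbinder and Feldman~\cite{BF}, with exponential dependence on $1/\eps$, and recently to Terao~\cite{Terao}, with polynomial dependence. A linear bound is known for partition matroids~\cite{GKSS}. For packing constraints, the algorithms of Chekuri, Jayram and Vondr\'ak~\cite{CJV} and of Chekuri and Quanrud~\cite{CQ} make $\tilde O(n^2)$ queries for fixed $\eps$. We know of no earlier subquadratic bound for these constraints or for general polytopes. A polylogarithmic number of rounds was known for packing constraints and matroids~\cite{CQ,ENV,BRS}, and $\Omega(\log n/\log\log n)$ rounds are necessary~\cite{BS}.

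Ene and Nguyen expected that the continuous problem with $d$ knapsack constraints could be solved in nearly-linear time with exponential dependence on $d$, and they asked whether their rounding extends as well. Theorem~\ref{thm:parallel} solves the continuous problem with nearly-linear dependence on $d$. The rounding, however, cannot be extended even to $d=2$.

\begin{theorem}\label{thm:lower}
For every $d\ge2$ there is an $\eps_d>0$ such that every randomized $1-1/e-\eps_d$ approximation algorithm for maximizing a monotone submodular function under $d$ knapsack constraints makes $\Omega_d(n^{\lfloor d/2\rfloor+1})$ value queries.
\end{theorem}

The exponent has the right order of growth, and the obstacle disappears if the budgets may be exceeded slightly.

\begin{theorem}\label{thm:knapsack}
For $d$ knapsack constraints, a set whose expected value is at least $1-1/e-\eps$ times the optimum can be found
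\begin{enumerate}
\item[(1)] with $O_{d,\eps}(n)$ queries, if it may exceed each budget by a factor $1+\eps$;
\item[(2)] with $O_{d,\eps}(n^{\lceil(e-1)d\rceil+1})$ queries, if it must be feasible.
\end{enumerate}
Up to polylogarithmic factors, the same bounds can be achieved for the running time.
\end{theorem}

The algorithm of Kulik, Shachnai and Tamir~\cite{KST} for this problem has an exponent that grows polynomially with $1/\eps$. For linear objectives, Doron-Arad, Kulik and Manurangsi~\cite{DKM} prove a conditional $n^{\Omega(\sqrt d)}$ time lower bound for constant-factor approximation when $d$ is large. Theorem~\ref{thm:lower} is unconditional and starts at $d=2$.

\smallskip
{\bf Remark on the scope of the results.} Theorem~\ref{thm:main} gives a linear bound on value queries only. Its algorithm calls the linear optimization oracle $O_\eps(n\log n)$ times, so for matroids it does not recover the bound of~\cite{Terao} on independence queries. Theorems~\ref{thm:lower} and~\ref{thm:knapsack} determine the exponent for $d$ knapsacks only up to a constant factor. We do not treat non-monotone functions.

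\subsection{Our techniques}

Earlier fast algorithms make the gradient cheap to estimate accurately, either by keeping few fractional coordinates~\cite{EN} or by a greedy preprocessing step that reduces the variance~\cite{BFS,ENm}. Both devices depend on the constraint. We never estimate the gradient accurately. Give each item of an optimal solution a \emph{cap}, equal to its marginal value on top of the optimal items that precede it. The caps sum to the optimal value, and the inequality that drives Continuous Greedy survives when each random marginal value is truncated at its cap. So each optimal item may be underestimated by $\eps$ times \emph{its own cap}, and a number of samples independent of $n$ achieves this. The algorithm does not need to know the caps. Two difficulties remain.
\begin{enumerate}
\item \emph{Estimates can be too large,} through bad luck or because they are stale, and linear optimization favors exactly those items. In each step we therefore test one item, chosen in proportion to its claimed contribution, with one sample. Whenever the samples fall short of the claims in total, the estimate drops. This is a randomized form of lazy evaluation~\cite{Minoux,BV}, with an update related to the gradient averaging of~\cite{MHK}. The total shortfall is bounded by the total decrease in the logarithms of the estimates.
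\item \emph{An estimate can fall by a polynomial factor before it becomes irrelevant,} which would cost a factor $\log n$. We avoid this by first taking a step of length $\eps$ toward a proportionally fair point~\cite{Kelly} of $P$. After this step, the average item is within a factor $1/\eps^2$ of being irrelevant.
\end{enumerate}

For Theorem~\ref{thm:parallel} we take long steps, in directions that maximize a slightly concave version of the linear objective. If a step gains less than it promised, the optimum of this concave program drops. It plays the role that the number of good coordinates plays for a cardinality constraint~\cite{CQ}.

For Theorem~\ref{thm:lower} we use pairs of knapsack constraints to encode equations, as in~\cite{KS}. A solution must then either give up some items or use blocks from a family of nearly disjoint sets. We lower the value of all blocks except some planted ones, in the spirit of~\cite{BH}, and we hide the planted ones in a function of the type introduced by Nemhauser and Wolsey~\cite{NW}. The main work is to combine the two without losing submodularity.

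\section{The algorithm}\label{sec:alg}

We assume that $f(\emptyset)=0$. We compare against a benchmark that is at least $\max_{y\in P}F(y)$:
\[ \OPT=\max\{\E[f(Q)] : Q\text{ is a random subset of $V$ with }\E[\one_Q]\in P\}. \]
We fix a maximizer $Q$, independent of the algorithm, and let $y^*=\E[\one_Q]$. We allow the oracle to be \emph{$\alpha$-approximate} for a constant $\alpha\in(0,1]$: given $w\ge0$, it returns $v\in P$ with $\ip wv\ge\alpha\max_{y\in P}\ip wy$. We assume that $\eps\le\alpha/10$. Using $n$ oracle calls, we delete the coordinates that vanish on all of $P$.

As in measured Continuous Greedy~\cite{FNS}, it is convenient to use exponential coordinates. For $z\in\R_+^V$, let $R(z)$ contain each item $i$ independently with probability $1-e^{-z_i}$, and let $G(z)=\E[f(R(z))]$. For $z\in P$, monotonicity gives $G(z)\le F(z)\le\OPT$. Differentiating,
\[ \nabla_iG(z)=e^{-z_i}\,\E[f(i\mid R(z)\setminus\{i\})]=\E[f(i\mid R(z))]. \]
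By submodularity, $f(i\mid R(z))$ is stochastically nonincreasing in $z$. Hence $\nabla G$ is nonnegative and nonincreasing, and
\begin{equation}\label{eq:step}
G(z+v)-G(z)\ge\ip{\nabla G(z+v)}{v}\qquad\text{for all }z,v\ge0.
\end{equation}
One sample of $f(i\mid R(z))$ costs two queries. Algorithm~\ref{alg:main} uses the parameters
\[
\eta=\frac{\eps^2}{\ln(1/\eps)},\quad B=n\ln\Big(1+\frac2{\eps^2}\Big),\quad N=\Big\lceil\frac B{\eps\eta}\Big\rceil,\quad \delta=\frac{1-\eps}N,\quad \eta_t=\eta(1-\alpha\delta)^{N-t}.
\]

\begin{algorithm}[t]
\begin{algorithmic}[1]
\State $u\gets$ a fair point of $P$, and $z_0\gets\eps u$
\State For all $i$: $w_i\gets$ the mean of $\lceil\eps^{-2}\rceil$ independent samples of $f(i\mid R(z_0))$
\State For all $i$: $s_i\gets w_i$ and $\tau_i\gets\eps^2\ip wu/(nu_i)$
\For{$t=1,\dots,N$}
  \State Let $\bar w_i=w_i$ if $w_i>\tau_i$, and $\bar w_i=0$ otherwise
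  \State $v_t\gets$ the answer of the oracle for $\bar w$
  \State $z_t\gets z_{t-1}+\delta v_t$
  \If{$\ip{\bar w}{v_t}>0$}
    \State Choose one item $i$, with probability $\bar w_iv_{t,i}/\ip{\bar w}{v_t}$
    \State $X\gets$ a fresh sample of $f(i\mid R(z_t))$ \Comment{item $i$ is \emph{tested}}
    \State $s_i\gets s_i+\eta_t(X-w_i)$
    \State $w_i\gets\min\{w_i,s_i\}$
  \EndIf
\EndFor
\State \Return $z_N$
\end{algorithmic}
\caption{$\textproc{LazyContinuousGreedy}(f,P,\eps)$}\label{alg:main}
\end{algorithm}

\smallskip
{\bf The fair point.} We call $u\in P$ \emph{fair} if all its coordinates are positive and
\begin{equation}\label{eq:fair}
\sum_{i\in V}y_i/u_i\le 4n/\alpha\qquad\text{for all }y\in P.
\end{equation}
Such a point does not depend on $f$. We compute one in Lemma~\ref{lem:fair}.

\smallskip
{\bf The estimates.} The number $w_i$ estimates $\nabla_iG$, and item $i$ is ignored once $w_i$ reaches its floor $\tau_i$. The estimate is the running minimum of $s_i$. The difference $s_i-w_i\ge0$ is credit earned by past samples, which protects a frequently tested item from a run of bad luck. Since $s_i\ge w_i$ and $X\ge0$, a test leaves $w_i$ at no less than $1-\eta$ times its previous value.

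\section{Analysis of the running time}\label{sec:time}

We find a fair point by a Frank--Wolfe iteration of the kind used by Khachiyan~\cite{Kha}.

\begin{lemma}\label{lem:fair}
A fair point that is a convex combination of oracle answers can be computed with $O(n\log(n/\alpha))$ oracle calls.
\end{lemma}
\begin{proof}
Start with the average $u$ of the answers for the $n$ unit vectors, so that $u_i\ge(\alpha/n)\max_{y\in P}y_i$. Let $v$ be the answer for the weights $1/u_i$, and let $\kappa=\sum_iv_i/u_i$. If $\kappa\le4n$, then $u$ is fair. Otherwise, replace $u$ by $(1-1/\kappa)u+v/\kappa$ and repeat. This multiplies $\prod_iu_i$ by at least
\[ \Big(1-\frac1\kappa\Big)^n\prod_i\Big(1+\frac{v_i}{\kappa u_i}\Big)\ge\frac34\cdot2. \]
The product can grow by a factor of at most $(n/\alpha)^n$ in total.
\end{proof}

The initialization makes $O(n/\eps^2)$ value queries and each iteration makes at most two. The total is $O(N)=O(n\eps^{-3}\log^2(1/\eps))$, for every outcome of the random choices. There are $O(N+n\log n)$ calls to the linear optimization oracle, with $O(n)$ arithmetic operations for each.

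\section{Analysis of the fractional solution}

This section proves the following theorem. Together with Section~\ref{sec:time}, its case $\alpha=1$ gives Theorem~\ref{thm:main} after rescaling $\eps$.

\begin{theorem}\label{thm:frac}
The output of Algorithm~\ref{alg:main} is a convex combination of oracle answers, and $\E[G(z_N)]\ge(1-e^{-\alpha}-12\eps)\OPT$.
\end{theorem}

The first assertion holds because $\eps+N\delta=1$. For the second, we begin with the caps. Order $V$ arbitrarily. For $i\in S\subseteq V$, let $S_{<i}$ be the set of items of $S$ that precede $i$, and define
\[ a_i^S=f(i\mid S_{<i}),\qquad \mu_i(z,a)=\E\big[\min\{f(i\mid R(z)),a\}\big]\quad(a\ge0). \]
Note that $\mu_i(z,a)$ is nonincreasing in $z$.

\begin{lemma}\label{lem:caps}
For all $S$ and $z$, we have $\sum_{i\in S}a_i^S=f(S)$ and $\sum_{i\in S}\mu_i(z,a_i^S)\ge f(S)-G(z)$.
\end{lemma}
\begin{proof}
The first sum telescopes. For every set $R$, submodularity gives $\min\{f(i\mid R),a_i^S\}\ge f(i\mid R\cup S_{<i})$. The right-hand sides sum to $f(R\cup S)-f(R)\ge f(S)-f(R)$. Take the expectation over $R=R(z)$.
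\end{proof}

We write $w_t,\bar w_t,s_t$ for the vectors after iteration $t$, so that iteration $t$ uses $\bar w_{t-1}$. We write $\E_t$ for expectation conditioned on the history up to the computation of $z_t$. The next lemma says that the estimates are not too small, no matter how often an item is tested.

\begin{lemma}\label{lem:under}
For every item $i$, every $a\ge0$ and every $t$, we have $\E[(\mu_i(z_t,a)-w_{t,i})_+]\le6\eps a$.
\end{lemma}
\begin{proof}
Assume $a>0$. We drop the index $i$ and write $\mu_t=\mu_i(z_t,a)$. Both $\mu_t$ and $w_t$ are nonincreasing in $t$. A \emph{level} is a multiple of $\eps a$ in $(0,a]$. For a level $\ell$, let $\sigma\ge1$ be the iteration with $w_{\sigma-1}>\ell\ge w_\sigma$, if there is one. Since $\eta\le\eps$,
\begin{equation}\label{eq:cross}
s_\sigma=w_\sigma\ge(1-\eta)\ell\ge\ell-\eps a.
\end{equation}
Call $\ell$ \emph{bad} if $\sigma$ exists and some $r>\sigma$ has both $\mu_r\ge\ell+\eps a$ and $s_r\le s_\sigma-\eps a$.

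Consider an iteration $r>\sigma$ with $\mu_r\ge\ell+\eps a$. This condition is determined before the test in that iteration. If $i$ is not tested, then $s_r=s_{r-1}$. If it is tested, then
\[ s_r-s_{r-1}\ge\eta_r(\min\{X,a\}-\ell). \]
The right-hand side has conditional mean at least $\eta_r\eps a$ and lies in an interval of length $\eta_ra$. With $b=8\eps/(\eta a)$, Hoeffding's lemma bounds the conditional mean of $e^{-b(s_r-s_{r-1})}$ by
\[ \exp(-b\eta_r\eps a+b^2\eta_r^2a^2/8)\le1. \]
Thus $e^{-b(s_r-s_\sigma)}$, started at $r=\sigma$ and frozen as soon as $\mu_r<\ell+\eps a$, is a nonnegative supermartingale. By the maximal inequality, $\ell$ is bad with probability at most $e^{-b\eps a}=\eps^8$. There are at most $1/\eps$ levels, so the probability that some level is bad is at most $\eps$.

Suppose that no level is bad, and let $\nu=\min\{w_0,\mu_t\}\le a$. We claim that $w_t\ge\nu-4\eps a$. This is trivial if $\nu<2\eps a$. Otherwise there is a level $\ell\in(\nu-2\eps a,\nu-\eps a]$, and we are done if $w_t>\ell$. If $w_t\le\ell$, then $\sigma$ exists and is at most $t$, because $w_0>\ell$. All $r\le t$ have $\mu_r\ge\nu\ge\ell+\eps a$. Since $\ell$ is not bad, (\ref{eq:cross}) gives
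\[ w_t=\min_{\sigma\le r\le t}s_r\ge s_\sigma-\eps a\ge\ell-2\eps a\ge\nu-4\eps a. \]

We always have $\mu_t-w_t\le a$, so $\E[(\mu_t-w_t)_+]\le\E[(\mu_0-w_0)_+]+5\eps a$. Finally, $w_0$ is at least the mean of its samples truncated at $a$. That mean has expectation $\mu_0$ and standard deviation at most $\eps a$, so $\E[(\mu_0-w_0)_+]\le\eps a$.
\end{proof}

We measure how much of the optimum is visible in the estimates by
\[ \lambda_t=\E_Q\Big[\sum_{i\in Q}\min\{\bar w_{t,i},a_i^Q\}\Big], \]
where the expectation is over $Q$ only. In every run of the algorithm,
\begin{equation}\label{eq:lambda}
\OPT\ge\lambda_0\ge\lambda_1\ge\dots\ge0\qquad\text{and}\qquad\ip{\bar w_{t-1}}{v_t}\ge\alpha\ip{\bar w_{t-1}}{y^*}\ge\alpha\lambda_{t-1}.
\end{equation}

\begin{lemma}\label{lem:visible}
For every $t$, we have $\E[\lambda_t]\ge(1-10\eps/\alpha)\OPT-\E[G(z_t)]$.
\end{lemma}
\begin{proof}
Since $\mu_i(z_t,a)\le a$ and $\bar w_{t,i}\ge w_{t,i}-\tau_i$,
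\[ \min\{\bar w_{t,i},a\}\ge\mu_i(z_t,a)-(\mu_i(z_t,a)-w_{t,i})_+-\tau_i. \]
Set $a=a_i^Q$, sum over $i\in Q$, and apply Lemmas~\ref{lem:caps} and~\ref{lem:under}. This gives
\[ \E[\lambda_t]\ge(1-6\eps)\OPT-\E[G(z_t)]-\E[\ip\tau{y^*}]. \]
By (\ref{eq:fair}), $\ip\tau{y^*}\le(4\eps^2/\alpha)\ip{w_0}u$. By (\ref{eq:step}), $\E[\ip{w_0}u]=\ip{\nabla G(\eps u)}u\le G(\eps u)/\eps\le\OPT/\eps$.
\end{proof}

Next we show that the estimates are not too large on average. If item $i$ is tested in iteration $t$ with sample $X$, let $\rho_t=X/w_{t-1,i}$. If no item is tested, let $\rho_t=1$.

\begin{lemma}\label{lem:over}
In every run, $\sum_{t=1}^N\eta_t\lambda_{t-1}(\rho_t-1)\ge-B\cdot\OPT$.
\end{lemma}
\begin{proof}
Only the items of $U=\{i:w_{0,i}>\tau_i\}$ are ever tested. We may assume $U\neq\emptyset$, so that all floors are positive. For $i\in U$ we always have $w_i\ge(1-\eta)\tau_i\ge\tau_i/2$. Consider the potential
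\[ \Psi=\sum_{i\in U}(\ln w_i+s_i/w_i). \]
In iteration $t$, the update of $s_i$ changes $\Psi$ by exactly $\eta_t(\rho_t-1)$. The update of $w_i$ does not increase $\Psi$, because $\ln s+1\le\ln w+s/w$ for all $s,w>0$. Moreover, $s_i/w_i$ equals $1$ at the start and is at least $1$ after each iteration. Hence the partial sums $A_t=\sum_{r\le t}\eta_r(\rho_r-1)$ satisfy
\[ A_t\ge\sum_{i\in U}\ln\frac{w_{t,i}}{w_{0,i}}\ge-\sum_{i\in V}\ln\Big(1+\frac{2w_{0,i}}{\tau_i}\Big)\ge-B. \]
The last step is Jensen's inequality, since the average of $w_{0,i}/\tau_i$ over $V$ is exactly $\eps^{-2}$. Summing by parts and using (\ref{eq:lambda}),
\[ \sum_{t=1}^N\lambda_{t-1}(A_t-A_{t-1})=\sum_{t=1}^{N-1}(\lambda_{t-1}-\lambda_t)A_t+\lambda_{N-1}A_N\ge-B\lambda_0\ge-B\cdot\OPT.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
By the choice of the tested item,
\[ \ip{\bar w_{t-1}}{v_t}\,\E_t[\rho_t]=\sum_{i:\,\bar w_{t-1,i}>0}v_{t,i}\nabla_iG(z_t)\le\ip{\nabla G(z_t)}{v_t}. \]
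This also holds when no item is tested. By (\ref{eq:step}) and (\ref{eq:lambda}), $G(z_t)-G(z_{t-1})\ge\alpha\delta\lambda_{t-1}\E_t[\rho_t]$. Let $g_t=\E[G(z_t)]$ and $M=(1-10\eps/\alpha)\OPT\ge0$. Taking expectations and using Lemma~\ref{lem:visible},
\[ M-g_t\le(1-\alpha\delta)(M-g_{t-1})-\alpha\delta\,\E[\lambda_{t-1}(\rho_t-1)]. \]
When we unroll this recurrence, the $t$-th error term is multiplied by $(1-\alpha\delta)^{N-t}=\eta_t/\eta$. So Lemma~\ref{lem:over} gives
\[ M-g_N\le(1-\alpha\delta)^NM+\frac{\alpha\delta B}\eta\OPT\le e^{-\alpha(1-\eps)}M+\eps\,\OPT. \]
Since $1-e^{-\alpha}-\eps\le1-e^{-\alpha(1-\eps)}\le\alpha$, we obtain $g_N\ge(1-e^{-\alpha}-12\eps)\OPT$.
\end{proof}

\section{An algorithm with few rounds and nearly-linear running time}

This section proves Theorem~\ref{thm:parallel}. Let $f_{\max}=\max_if(\{i\})$. Since $P$ contains the unit vectors, $f_{\max}\le\OPT\le nf_{\max}$. Assume $n\ge2$ and $f_{\max}>0$, and set $L=\lceil\log_2n\rceil$, $\gamma=\eps/L$ and $T=\lceil L/\eps^2\rceil$. We run Algorithm~\ref{alg:par} in parallel for each $M\in\{2^jf_{\max}:0\le j\le L\}$. One of these guesses satisfies $\OPT\le M\le2\OPT$.

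\smallskip
{\bf The estimates.} Given $z$, draw $q=O(\eps^{-2}\log(n/\eps))$ independent copies of $R(z)$. Let $\hat p_i(r)$ be the fraction of the copies $R$ with $f(i\mid R)>r$. We use the trimmed mean
\[ \hat w_i(z)=\int_0^\infty(\hat p_i(r)-\eps)_+\,dr, \]
which is computed by sorting the samples. By the Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Massart}, with probability at least $1-2e^{-2q\eps^2}$ we have $|\hat p_i(r)-\Pr[f(i\mid R(z))>r]|\le\eps$ for all $r$. In that case, integrating over $[0,a]$ and over $[0,\infty)$ gives
\begin{equation}\label{eq:trim}
\mu_i(z,a)-2\eps a\le\hat w_i(z)\le\nabla_iG(z)\qquad\text{for all }a\ge0.
\end{equation}

\smallskip
{\bf The direction.} For $y\in[0,1]$, let $h(y)=y+\gamma\sum_{j=1}^L\min\{y,2^{-j}\}$. This function is concave and satisfies $y\le h(y)\le(1+\eps)y$. By telescoping,
\begin{equation}\label{eq:h}
2h(y/2)-h(y)=\gamma(y-\min\{y,2^{-L}\})\ge\gamma(y-1/n).
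\end{equation}
For $w\ge0$, define
\[ H_w(y)=\sum_iw_ih(y_i),\qquad P_w=\{y\in P:\ip wy\le M\},\qquad\Phi(w)=\max_{y\in P_w}H_w(y). \]

\begin{algorithm}[t]
\begin{algorithmic}[1]
\State $z_0\gets0$ and $w_0\gets\hat w(z_0)$
\For{$t=0,\dots,T-1$}
  \State Find $v_t\in P_{w_t}$ with $H_{w_t}(v_t)\ge(1-1/T)\Phi(w_t)$
  \State $z_{t+1}\gets z_t+v_t/T$
  \State $w_{t+1}\gets$ the coordinatewise minimum of $w_t$ and $\hat w(z_{t+1})$
\EndFor
\State \Return $z_T$
\end{algorithmic}
\caption{$\textproc{ParallelContinuousGreedy}(f,P,\eps,M)$}\label{alg:par}
\end{algorithm}

The next lemma charges the decrease of the estimates along $v_t$ to the potential $\Phi$.

\begin{lemma}\label{lem:drop}
Let $0\le w'\le w$, and let $v\in P_w$ satisfy $H_w(v)\ge(1-1/T)\Phi(w)$. Then
\[ \gamma\ip{w-w'}v\le(1+1/T)\Phi(w)-\Phi(w')+\gamma\|w-w'\|_1/n. \]
\end{lemma}
\begin{proof}
Let $y$ attain $\Phi(w')$. Let $r_i=w'_i/w_i$, with $r_i=0$ if $w_i=0$, and define
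\[ x_i=\frac{v_i+r_iy_i}2=r_i\,\frac{v_i+y_i}2+(1-r_i)\,\frac{v_i}2. \]
Since $P$ is down-closed and $\ip wx=(\ip wv+\ip{w'}y)/2\le M$, we have $x\in P_w$. By concavity and (\ref{eq:h}),
\begin{align*}
2w_ih(x_i)&\ge w'_i\big(h(v_i)+h(y_i)\big)+(w_i-w'_i)\,2h(v_i/2)\\
&\ge w_ih(v_i)+w'_ih(y_i)+\gamma(w_i-w'_i)(v_i-1/n).
\end{align*}
Sum over $i$ and use $H_w(x)\le\Phi(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parallel}]
Consider the run with $\OPT\le M\le2\OPT$. With probability at least $1-\eps$, all its estimates satisfy (\ref{eq:trim}), and we assume that they do. Since $\mu_i$ is nonincreasing in $z$, the running minimum $w_t$ also satisfies (\ref{eq:trim}) at $z=z_t$. By Lemma~\ref{lem:caps}, $\ip{w_t}{y^*}\ge(1-2\eps)\OPT-G(z_t)$. Scaling $y^*$ down if necessary shows that $\Phi(w_t)\ge\min\{M,\ip{w_t}{y^*}\}$. Therefore
\[ \ip{w_t}{v_t}\ge\frac{1-1/T}{1+\eps}\,\Phi(w_t)\ge(1-4\eps)\OPT-G(z_t). \]
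By (\ref{eq:step}) and (\ref{eq:trim}),
\[ T\big(G(z_{t+1})-G(z_t)\big)\ge\ip{w_{t+1}}{v_t}\ge(1-4\eps)\OPT-G(z_t)-\ip{w_t-w_{t+1}}{v_t}. \]
The error terms $\ip{w_t-w_{t+1}}{v_t}$ are nonnegative. We have $\Phi(w_t)\le(1+\eps)M\le3\OPT$ and $\|w_0\|_1\le n\OPT$, so by Lemma~\ref{lem:drop} they sum to at most $7\OPT/\gamma\le7\eps T\cdot\OPT$. Unrolling the recurrence gives $G(z_T)\ge(1-1/e-11\eps)\OPT$.

To choose among the $L+1$ runs, we estimate each $G(z_T)$ from $\lceil(L+1)/\eps^3\rceil$ samples and return the best. One sample has variance at most $\OPT^2$ (Lemma~\ref{lem:var}). By Chebyshev's inequality, all errors are at most $\eps\OPT$ with probability at least $1-\eps$. The output therefore has expected value at least $(1-1/e-O(\eps))\OPT$, and we rescale $\eps$.

There are $T+O(1)$ rounds and $O(LTnq)$ queries. Finding $v_t$ is a linear program over $P$ with $O(nL)$ auxiliary variables, and it requires no value queries. For packing constraints, split each $y_i$ into $L+1$ variables, one for each linear piece of $h$ and bounded by the length of that piece. Since $h$ is concave and increasing, this is an equivalent packing linear program, with $O(L(n+\mathrm{nnz}(A)))$ nonzero entries. A packing linear program with $s$ nonzero entries can be solved within a factor $1-\zeta$ in time $\tilde O(s/\zeta^2)$~\cite{Young}, and we take $\zeta=1/T$. The sampling also takes nearly-linear time, because each sampled set is shared by all items.
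\end{proof}

\section{Rounding algorithms and analysis of the final solution}

We use two known results. First, swap rounding turns a point $x$ of a matroid polytope into an independent set of expected value at least $F(x)$~\cite{CVZ10}. Second, if a relaxation $P$ has a monotone $(b,c)$-balanced contention resolution scheme, then the scheme turns any $x\in bP$ into a feasible set of expected value at least $cF(x)$~\cite{CVZ14}. For monotone $f$, neither procedure makes value queries.

\begin{corollary}\label{cor:round}
With $O(n\eps^{-3}\log^2(1/\eps))$ value queries, one can obtain a $1-1/e-\eps$ approximation for any matroid constraint. The same number of queries gives a $c(1-e^{-b})-\eps$ approximation for any constraint whose relaxation is down-closed and has a linear optimization oracle and a monotone $(b,c)$-balanced contention resolution scheme.
\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{thm:main}. For the second, multiply each oracle answer by $b$. This gives a $b$-approximate oracle for $P$ whose answers lie in $bP$. Now apply Theorem~\ref{thm:frac}.
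\end{proof}

We turn to Theorem~\ref{thm:knapsack}. Each item has a cost vector $c(i)\in\R_+^d$, and all budgets are $1$. Let $S^*$ be an optimal set. The proof combines our continuous algorithms with standard enumeration and rounding arguments~\cite{Svi,KST,CVZ14}. In both parts we rescale $\eps$ at the end.

\begin{proof}[Proof of Theorem~\ref{thm:knapsack}(1)]
Delete the items that are infeasible by themselves. Let $\theta=\eps^3/d$. An item is \emph{large} if one of its costs exceeds $\theta$, and \emph{small} otherwise. The set $S^*$ has at most $d/\theta$ large items. The \emph{type} of a large item is its cost vector rounded down to multiples of $\eps\theta/d$.

We guess the number $k_\tau$ of items of each type $\tau$ in $S^*$. That is, we try all $O_{d,\eps}(1)$ choices with $\sum_\tau k_\tau\le d/\theta$ and $b:=\one-\sum_\tau k_\tau\tau\ge0$, and return the best set found. For each choice we delete the types with $k_\tau=0$ and apply Theorem~\ref{thm:main} or~\ref{thm:parallel} to
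\[ P=\Big\{x\in[0,1]^V:\ \sum_{i\text{ of type }\tau}x_i\le k_\tau\ \text{ for all }\tau,\quad\sum_{i\text{ small}}x_ic(i)\le b+\theta\one\Big\}. \]
This packing polytope contains the unit vectors. For the correct guess it contains $\one_{S^*}$.

Let $x$ be the resulting point. Within each type, repeatedly move a mean-zero random amount of mass between two fractional coordinates so that one of them becomes integral. If a single fractional coordinate remains, round it up. Since $F$ is convex in the directions $\one_i-\one_j$, its expectation does not decrease. We obtain a set $\Lambda$ with at most $k_\tau$ items of each type $\tau$, so $c(\Lambda)\le(1+\eps)\one-b$.

Let $R$ contain each small item $i$ independently with probability $x_i$, and let $\mathcal E$ be the event that $c(R)\le b+(2\theta+\eps)\one$. We output $\Lambda\cup R$ if $\mathcal E$ holds and $\Lambda$ otherwise. Every cost of the output is at most $1+4\eps$.

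Each coordinate of $c(R\setminus\{i\})$ has variance at most $2\theta$. By Chebyshev's inequality, $\Pr[\mathcal E\mid i\in R]\ge1-2d\theta/\eps^2=1-2\eps$. Given $\Lambda$, the value of the output is $f(\Lambda)+\sum_{i\in R}\one_{\mathcal E}\,f(i\mid\Lambda\cup R_{<i})$. Given also $i\in R$, both factors of the $i$-th term are nonincreasing in $R$, so they are positively correlated by Harris's inequality. The expected value is thus at least $(1-2\eps)\E[f(\Lambda\cup R)]\ge(1-2\eps)F(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knapsack}(2)]
Let $j=\lceil(e-1)d\rceil$. For every feasible set $Y$ with $|Y|\le j$, consider the function $f_Y(S)=f(Y\cup S)-f(Y)$ on $V\setminus Y$, and scale the remaining budgets to $1$. If a budget is exhausted, delete it together with the items that use it. Run part (1) with all budgets set to $1-\eps$, and add $Y$ to the result. This gives a feasible set, and we return the best one.

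If $|S^*|\le j$, we are done. Otherwise, let $Y$ consist of the first $j$ items of $S^*$ in the greedy order, so that $f_Y(\{o\})\le f(Y)/j$ for all $o\in S^*\setminus Y$. Starting from $S=S^*\setminus Y$, we process each constraint in which $S$ costs more than $1-\eps$. If some item of $S$ costs at least $\eps$ in this constraint, we remove it and lose at most $f(Y)/j$. Otherwise $S$ contains at least $1/(4\eps)$ disjoint groups, each of cost in $[\eps,2\eps)$. By submodularity, we can remove one of them and lose at most $4\eps f(S^*)$. In the end, $S$ fits in the budgets $1-\eps$ and
\[ f_Y(S)\ge f(S^*)-(1+d/j)f(Y)-4d\eps f(S^*). \]
Since $(1-1/e)(1+d/j)\le1$, the expected value for this $Y$ is at least
\[ f(Y)+(1-1/e-\eps)f_Y(S)\ge(1-1/e-O(d\eps))f(S^*).\qedhere \]
\end{proof}

\section{The lower bound for multiple knapsack constraints}

This section proves Theorem~\ref{thm:lower}. Let $D=\lfloor d/2\rfloor$. Let $g$ be an even constant that is sufficiently large in terms of $D$, and let $k=gD$. The ground set consists of $D$ parts, each a copy of $\{0,\dots,p-1\}$, where $p>g$ is a prime in $[n/(2D),n/D]$. We pad it to $n$ items with items of zero value, which we ignore from now on.

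\smallskip
{\bf The constraints.} The next lemma is a form of the classical construction of sets with distinct sums~\cite{BC}. Its proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:blocks}
On each part there are two knapsack constraints and a family of $\Omega_g(p^{D+1})$ sets of size $g$, called \emph{blocks}, with the following properties. Two distinct blocks share at most $D$ items. A subset of the part is feasible if it is a block, and otherwise only if it has fewer than $g$ items.
\end{lemma}

We impose these $2D\le d$ constraints, with each item costing zero in the constraints of the other parts. A \emph{planted set} $Z$ is a union of one block from each part. It is feasible and has $k$ items.

\smallskip
{\bf The functions.} We define a function $f_Z$ for every planted set $Z$, and also for $Z=\emptyset$. Let
\[ \omega=k^{-3/2},\quad\beta=\frac{1-\omega}{k-D+1},\quad\theta=1-\beta,\quad K=\lceil3k\ln k\rceil,\quad\psi(s)=2\beta\big((2s/g-1)_+\big)^2. \]
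Summing over the blocks $C$ that are not contained in $Z$, define the penalty
\[ \pi_Z(S)=\sum_{C\not\subseteq Z}\psi(|S\cap C|),\qquad\text{and let}\qquad\xi(S)=\pi_Z(S)-\pi_Z(S\setminus Z). \]
Let $a(j)=\theta^j$ for $j\le D$, and $a(j)=\theta^{D-1}(1-(j-D+1)\beta)$ for $D-1\le j\le k$. The two formulas agree where both apply. Let $b(j)=\theta^{\min\{j,D\}}$. With $j=|S\cap Z|$, define
\[ W(S)=a(j)\big(1+\pi_Z(S\setminus Z)\big)+b(j)\,\xi(S),\qquad r_Z(S)=\theta^{|S\setminus Z|}\,W(S). \]
Finally, let $f_Z(S)=1-\max\{r_Z(S),\omega\}$ if $|S|<K$, and $f_Z(S)=1-\omega$ otherwise. Note that $f_Z(\emptyset)=0$.

If $|S\cap Z|\le D$, then $a(j)=b(j)=\theta^j$ and $\pi_Z(S)=\pi_\emptyset(S)$. Hence
\begin{equation}\label{eq:hide}
r_Z(S)=r_\emptyset(S)=\theta^{|S|}(1+\pi_\emptyset(S))\qquad\text{whenever }|S\cap Z|\le D.
\end{equation}

\begin{lemma}\label{lem:submod}
Each function $f_Z$, including $f_\emptyset$, is monotone and submodular.
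\end{lemma}
\begin{proof}
In this proof, the constants in $O(\cdot)$ depend only on $D$. For a set function $\phi$ and $x\notin S$, write $\partial_x\phi(S)=\phi(S\cup\{x\})-\phi(S)$. We first show that $r_Z$ is nonincreasing and supermodular on the sets of size at most $K+1$.

If $m$ blocks each meet $S$ in more than $g/2$ items, then $|S|\ge mg/2-\binom m2D$. For $m=\lceil4(K+1)/g\rceil=O(\log k)$, this exceeds $K+1$. So only $O(\log k)$ blocks contribute to the penalty of any set that we consider. On $\{0,\dots,g\}$, the function $\psi$ is $O(k^{-1})$, its first differences are $O(k^{-2})$, and its second differences are $O(k^{-3})$. Its first, second and third differences are all nonnegative. Each block $C\not\subseteq Z$ has at most $D$ items in $Z$, so it contributes to $\xi$ a sum of at most $D$ first differences of $\psi$. It follows that, for distinct $x,y\notin Z$,
\begin{equation}\label{eq:sizes}
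\pi_Z=O\Big(\frac{\log k}k\Big),\qquad\partial_x\pi_Z,\ \xi=O\Big(\frac{\log k}{k^2}\Big),\qquad\partial_x\xi=O\Big(\frac{\log k}{k^3}\Big),\qquad\partial_x\partial_yW\ge0.
\end{equation}
Also, $\beta=\Theta(1/k)$, $a(j)\ge a(k)=\theta^{D-1}\omega\ge\omega/2$, and $\beta/2\le a(j)-a(j+1)\le\beta$.

For $x\notin Z$, (\ref{eq:sizes}) and $\beta a(j)=\Omega(k^{-5/2})$ give
\begin{equation}\label{eq:dx}
\partial_xW\le a(j)\,O(k^{-2}\log k)+O(k^{-3}\log k)\le\beta a(j)/2\le\beta W/2.
\end{equation}
For $o\in Z$,
\begin{equation}\label{eq:do}
\partial_oW(S)=(a(j+1)-a(j))\big(1+\pi_Z(S\setminus Z)\big)+b(j+1)\xi(S\cup\{o\})-b(j)\xi(S)\le-\beta/3.
\end{equation}
Since $\theta(1+\beta/2)\le1$, these two bounds show that $r_Z$ is nonincreasing. For supermodularity there are three cases.

\emph{Case 1: $x,y\notin Z$.} By (\ref{eq:sizes}) and (\ref{eq:dx}),
\[ \theta^{-|S\setminus Z|}\,\partial_x\partial_yr_Z=\beta^2W-\theta\beta(\partial_xW+\partial_yW)+\theta^2\partial_x\partial_yW\ge0. \]
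This case settles $r_\emptyset$ completely.

\emph{Case 2: $x\notin Z$ and $o\in Z$.} Applying $\partial_x$ to the formula in (\ref{eq:do}) and using (\ref{eq:sizes}) gives $|\partial_x\partial_oW|=O(k^{-3}\log k)$. Therefore
\[ \theta^{-|S\setminus Z|}\,\partial_x\partial_or_Z=-\beta\,\partial_oW+\theta\,\partial_x\partial_oW\ge\beta^2/3-O(k^{-3}\log k)\ge0. \]

\emph{Case 3: $o,o'\in Z$.} If $j\le D-2$, then by (\ref{eq:hide}) $r_Z$ equals $r_\emptyset$ on all four sets involved. If $j\ge D-1$, then $a$ is affine on $\{j,j+1,j+2\}$ and $b(j+1)=b(j+2)=\theta^D$. Since $\psi$ is convex and $\xi\ge0$,
\[ \partial_o\partial_{o'}W=\theta^D\partial_o\partial_{o'}\pi_Z+(b(j)-\theta^D)\,\xi\ge0. \]

Truncating a monotone submodular function at a constant preserves both properties. Thus $1-\max\{r_Z,\omega\}$ has them on the sets of size at most $K+1$. If $|S|\in\{K,K+1\}$, then $r_Z(S)\le2e^{-\beta(K-k)}\le2k^{-2}\le\omega$. So $f_Z$ equals this truncation on all sets of size at most $K+1$, which gives $\partial_xf_Z(S)\ge0$ and $\partial_x\partial_yf_Z(S)\le0$ for $|S|<K$ and all distinct $x,y\notin S$. For $|S|\ge K$, both quantities are zero.
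\end{proof}

\begin{lemma}\label{lem:gap}
Every planted set has $f_Z(Z)=1-\omega$. Every feasible set $S$ has $f_\emptyset(S)\le1-\frac1e-\frac1{2ek}$.
\end{lemma}
\begin{proof}
We have $\pi_Z(Z)=0$, so $r_Z(Z)=a(k)\le\omega$. Now suppose that a feasible set $S$ is a block in exactly $m\le D$ parts. Then $|S|\le k-D+m$ and $\pi_\emptyset(S)\ge m\psi(g)=2m\beta$. With $k'=k-D+1$,
\[ r_\emptyset(S)\ge\theta^{k-D}(1-m\beta)(1+2m\beta)\ge\theta^{k-D}\ge\Big(1-\frac1{k'}\Big)^{k'-1}\ge\frac1e\Big(1+\frac1{2k}\Big). \]
The last step uses $(k'-1)\ln(1-1/k')=-1+\sum_{i\ge1}\frac1{i(i+1)k'^i}\ge-1+\frac1{2k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose the blocks of $Z$ independently and uniformly. Any $j\le D+1$ items of one part lie in at most $p^{D+1-j}$ blocks, because $D+1$ items determine a block. Hence any fixed $D+1$ items lie in $Z$ with probability $O_d(p^{-D-1})$. By (\ref{eq:hide}), $f_Z(S)\ne f_\emptyset(S)$ requires $|S|<K$ and $|S\cap Z|\ge D+1$. Since $K$ depends only on $d$, this happens with probability $O_d(n^{-D-1})$ for each fixed $S$.

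Consider an algorithm that makes $q$ queries, and count its output as one more query. Fix its random bits and run it on $f_\emptyset$. Except with probability $O_d((q+1)n^{-D-1})$ over $Z$, the run on $f_Z$ is identical. By Lemma~\ref{lem:gap}, the expected value of the output on $f_Z$ is at most
\[ 1-\frac1e-\frac1{2ek}+O_d\big((q+1)n^{-D-1}\big). \]
Let $\eps_d=1/(12k)$. A $1-1/e-\eps_d$ approximation must achieve at least $1-1/e-\eps_d-\omega\ge1-1/e-1/(6k)$. Since $2e<6$, this forces $q=\Omega_d(n^{D+1})$.
\end{proof}

\appendix
\section{Omitted proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Let $h=g-D-1$ and $U=(gp)^h$. Give item $i\in\{0,\dots,p-1\}$ the label
\[ \nu(i)=\sum_{r=1}^h(i^r\bmod p)(gp)^{r-1}. \]
A sum of at most $g$ labels has no carries in base $gp$ and is less than $U$. So some $\sigma<U$ is the label sum of at least $\binom pg/U=\Omega_g(p^{D+1})$ sets of size $g$. The blocks are all sets of size $g$ with this sum.

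Suppose that two blocks share $D+1$ items. Removing these items leaves two sets of size $h$ whose first $h$ power sums agree modulo $p$. Since $p>h$, Newton's identities show that they are the root sets of the same polynomial over $\mathbb F_p$. So the two blocks are equal.

The two constraints have budget $1$ and the positive costs
\[ c^\pm(i)=\frac1g\Big(1\pm\frac{g\nu(i)-\sigma}U\Big). \]
Adding the constraints shows that a feasible set has at most $g$ items. A set of exactly $g$ items has costs $1\pm(\sum_i\nu(i)-\sigma)/U$, so it is feasible if and only if it is a block.
\end{proof}

The last two lemmas are standard.

\begin{lemma}\label{lem:var}
For every $z\ge0$, we have $\mathrm{Var}[f(R(z))]\le f_{\max}G(z)$.
\end{lemma}
\begin{proof}
By the Efron--Stein inequality, the variance is at most $\E[\sum_{i\in R}f(i\mid R\setminus\{i\})^2]$, where $R=R(z)$. By submodularity, each of these marginal values is at most $f_{\max}$, and they sum to at most $f(R)$.
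\end{proof}

\begin{lemma}\label{lem:linear}
For $P=\{x\ge0:\sum_ix_i\le1\}$, maximizing $F$ within any constant factor greater than $1/2$ requires $\Omega(n)$ value queries.
\end{lemma}
\begin{proof}
Choose an item $o$ uniformly and let $f(S)=\min\{2,|S|+|S\cap\{o\}|\}$. The optimum is $2$, and $F(x)\le1+x_o$ on $P$. The function differs from $\min\{2,|S|\}$ only at $S=\{o\}$. So an algorithm with $q$ queries achieves expected value at most $1+(q+1)/n$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BV} A.~Badanidiyuru and J.~Vondr\'ak. Fast algorithms for maximizing submodular functions. In \emph{SODA}, 2014.
\bibitem{BH} M.-F.~Balcan and N.~Harvey. Learning submodular functions. In \emph{STOC}, 2011.
\bibitem{BRS} E.~Balkanski, A.~Rubinstein, and Y.~Singer. An optimal approximation for submodular maximization under a matroid constraint in the adaptive complexity model. In \emph{STOC}, 2019.
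\bibitem{BS} E.~Balkanski and Y.~Singer. The adaptive complexity of maximizing a submodular function. In \emph{STOC}, 2018.
\bibitem{BC} R.~C.~Bose and S.~Chowla. Theorems in the additive theory of numbers. \emph{Comment. Math. Helv.}, 37, 1962.
\bibitem{BF} N.~Buchbinder and M.~Feldman. Extending the extension: Deterministic algorithm for non-monotone submodular maximization. In \emph{STOC}, 2025.
\bibitem{BFS} N.~Buchbinder, M.~Feldman, and R.~Schwartz. Comparing apples and oranges: Query trade-off in submodular maximization. \emph{Math. Oper. Res.}, 42, 2017.
\bibitem{CCPV} G.~Calinescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak. Maximizing a monotone submodular function subject to a matroid constraint. \emph{SIAM J. Comput.}, 40, 2011.
\bibitem{CJV} C.~Chekuri, T.~S.~Jayram, and J.~Vondr\'ak. On multiplicative weight updates for concave and submodular function maximization. In \emph{ITCS}, 2015.
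\bibitem{CQ} C.~Chekuri and K.~Quanrud. Submodular function maximization in parallel via the multilinear relaxation. In \emph{SODA}, 2019.
\bibitem{CVZ10} C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen. Dependent randomized rounding via exchange properties of combinatorial structures. In \emph{FOCS}, 2010.
\bibitem{CVZ14} C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen. Submodular function maximization via the multilinear relaxation and contention resolution schemes. \emph{SIAM J. Comput.}, 43, 2014.
\bibitem{DKM} I.~Doron-Arad, A.~Kulik, and P.~Manurangsi. Fine grained lower bounds for multidimensional knapsack. arXiv:2407.10146, 2024.
\bibitem{EN} A.~Ene and H.~L.~Nguyen. A nearly-linear time algorithm for submodular maximization with a knapsack constraint. In \emph{ICALP}, 2019. arXiv:1709.09767.
\bibitem{ENm} A.~Ene and H.~L.~Nguyen. Towards nearly-linear time algorithms for submodular maximization with a matroid constraint. In \emph{ICALP}, 2019.
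\bibitem{ENV} A.~Ene, H.~L.~Nguyen, and A.~Vladu. Submodular maximization with matroid and packing constraints in parallel. In \emph{STOC}, 2019.
\bibitem{FNS} M.~Feldman, J.~Naor, and R.~Schwartz. A unified continuous greedy algorithm for submodular maximization. In \emph{FOCS}, 2011.
\bibitem{GKSS} A.~Ganz Rozenman, A.~Kulik, R.~Schwartz, and M.~Singh. A Poisson process for submodular maximization. In \emph{STOC}, 2026.
\bibitem{HLVZ} M.~Henzinger, P.~Liu, J.~Vondr\'ak, and D.~W.~Zheng. Faster submodular maximization for several classes of matroids. In \emph{ICALP}, 2023.
\bibitem{Kelly} F.~Kelly. Charging and rate control for elastic traffic. \emph{European Trans. Telecommun.}, 8, 1997.
\bibitem{Kha} L.~Khachiyan. Rounding of polytopes in the real number model of computation. \emph{Math. Oper. Res.}, 21, 1996.
\bibitem{KS} A.~Kulik and H.~Shachnai. There is no EPTAS for two-dimensional knapsack. \emph{Inform. Process. Lett.}, 110, 2010.
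\bibitem{KST} A.~Kulik, H.~Shachnai, and T.~Tamir. Approximations for monotone and nonmonotone submodular maximization with knapsack constraints. \emph{Math. Oper. Res.}, 38, 2013.
\bibitem{Massart} P.~Massart. The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Ann. Probab.}, 18, 1990.
\bibitem{Minoux} M.~Minoux. Accelerated greedy algorithms for maximizing submodular set functions. In \emph{Optimization Techniques}, 1978.
\bibitem{MHK} A.~Mokhtari, H.~Hassani, and A.~Karbasi. Conditional gradient method for stochastic submodular maximization: Closing the gap. In \emph{AISTATS}, 2018.
\bibitem{NW} G.~L.~Nemhauser and L.~A.~Wolsey. Best algorithms for approximating the maximum of a submodular set function. \emph{Math. Oper. Res.}, 3, 1978.
\bibitem{Svi} M.~Sviridenko. A note on maximizing a submodular set function subject to a knapsack constraint. \emph{Oper. Res. Lett.}, 32, 2004.
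\bibitem{Terao} T.~Terao. Nearly-linear query algorithm for submodular maximization subject to a matroid constraint. arXiv:2611.05021, 2026.
\bibitem{Young} N.~E.~Young. Nearly linear-work algorithms for mixed packing/covering and facility-location linear programs. arXiv:1407.3015, 2014.
\end{thebibliography}
\end{document}
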